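# Moduli stacks of dg-categories around projective schemes

Claude

*Autonomous unpublished manuscript*

## Introduction

We prove that the moduli stack of dg-categories up to Morita equivalence is geometric around every projective scheme $X$ with $H^2(X,\mathcal O_X)=0$ (Theorem A). For smooth varieties in characteristic zero this condition is also necessary (Theorem B). Noncommutative structure sheaves are allowed in Theorem A, and its zero-dimensional case gives back Anel's geometricity theorem for abelian categories (Theorem D).

### 0.1 Context

**Linear and abelian categories.** Anel [An] showed that the stack $\underline{\mathcal Ab}\simeq\underline{\mathcal Cat}^{Mor}$ of module categories over finite projective algebras is geometric, and that its tangent complex is a truncated Hochschild complex. These categories are the noncommutative schemes of dimension zero. His introduction asks for a derived version which sees the whole Hochschild complex, and for a stack of dg-categories containing the derived categories of varieties.

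**dg-categories.** For connected smooth and proper dg-categories, Anel and Toën [AT] deduced from [TV] that the diagonal of the moduli stack is representable. Following a remark of Lurie, they also note that the stack is not algebraic, because some formal deformations do not algebraize. The problem is therefore to find where it is algebraic.

**From formal to algebraic families.** Formal deformations of dg-categories are studied in [SAG, Ch. 16] and [BKP]. For abelian categories, Van den Bergh [VdB] proved a Grothendieck existence theorem using an infinite ample sequence. The idea of lifting such a sequence goes back to Bondal and Polishchuk; see also [DL]. These results concern Artinian or complete bases. Moduli of finite type are known in special cases, through exceptional collections [AOU] or the $A_\infty$-algebras of curves [Po]. The moduli of graded algebras of [BN] is an inverse limit of stacks of finite type.

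### 0.2 Results

Let $\mathcal Dg$ be the stack, on commutative rings, of derived categories of proper dg-algebras whose diagonal bimodule is almost perfect. Let $\mathbb R\mathcal Dg$ be its derived version (§3.1). Smooth and proper dg-categories form an open substack.

Call $(X,\mathcal A)$ a *projective pair* if $X$ is a projective scheme over a field and $\mathcal A$ is a dg-algebra over $\mathcal O_X$ with bounded coherent cohomology in degrees $\le 0$. Write $D(X,\mathcal A)$ for the derived category of quasi-coherent $\mathcal A$-modules, and $HH$ for its Hochschild cochain complex.

**THEOREM A** (Thm. 4.2 and Prop. 2.10). *Let $(X,\mathcal A)$ be a projective pair.*

1. *If $H^2(X,\mathcal A)=0$, then $D(X,\mathcal A)$ has an open neighbourhood in $\mathcal Dg$ which is geometric and locally of finite presentation over $\mathbb Z$. The tangent complex at this point is $\tau^{\le0}(HH[2])$.*
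2. *If $H^i(X,\mathcal A)=0$ for all $i\ge2$, then $\mathbb R\mathcal Dg$ is geometric at this point, with tangent complex $HH[2]$.*

There is no hypothesis on the singularities or on the characteristic.

**THEOREM B** (§4.3). *Let $X$ be a projective variety in characteristic zero which is smooth or has rational singularities, or any complete intersection in a projective space over any field. Then*
$$\mathcal Dg\ \text{ is geometric at }D(X)\iff H^2(X,\mathcal O_X)=0 .$$
*In every positive characteristic, "$\Rightarrow$" fails for some smooth projective threefold.*

The main tool is a notion of *polarisation*: a finite family of generators subject to finitely many open conditions (Definition 2.8). It takes the place of an infinite ample sequence. With a polarisation, no vanishing hypothesis is needed.

**THEOREM C** (Thm. 4.1 and Prop. 2.10). *The derived stack of polarised dg-categories is geometric. For every projective pair, $D(X,\mathcal A)$ admits a polarisation.*

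**THEOREM D** (Thm. 4.6). *The stack $\underline{\mathcal Ab}$ is étale over a geometric open substack of $\mathcal Dg$.*

### 0.3 Developments

When $H^2(X,\mathcal O_X)=0$, all formal noncommutative deformations of $X$ come from a single family over a scheme of finite type (Corollary 4.3). This covers curves, surfaces with $p_g=0$, and complex Fano and strict Calabi–Yau varieties of dimension at least three. Theorem A(2) applies to all proper connective dg-algebras and gives the whole Hochschild complex.

We do not know whether $H^2=0$ suffices in Theorem A(2). Nor do we determine the geometric locus for arbitrary singularities, or among all dg-categories.

### 0.4 Plan

Section 1 recalls the results on stacks that we use. Section 2 contains the algebra. Section 3 defines the moduli stacks and proves their finiteness properties. Section 4 proves the theorems.

## Notations

Rings $R$ are simplicial commutative rings, and ordinary rings are called *discrete*. All operations are derived. We write $\mathrm{Hom}$ for mapping complexes, $\mathrm{Map}$ for mapping spaces, and $\pi_i=H^{-i}$. A complex is *$n$-connective* if $\pi_i=0$ for $i<n$, and *$n$-truncated* if $\pi_i=0$ for $i>n$.

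The *amplitude* of a perfect complex is its homological Tor-amplitude. Bounds on it can be tested on residue fields, are open conditions, and descend along filtered colimits of rings. Amplitude $\ge n$ means $n$-connective. Over a discrete ring, amplitude $\le n$ implies $n$-truncated.

An *algebra* is an associative algebra in $D(R)$. We write $D(A)$ for left modules, $A^e=A\otimes_RA^{op}$, and $HH(A)=\mathrm{Hom}_{A^e}(A,A)$. A module is *perfect* if it is compact. A module or algebra is *proper* if it is perfect over $R$. An algebra is *smooth* if it is perfect over $A^e$, and *finitely presented* if it is compact among algebras. Finitely presented algebras are smooth, and a proper module over a smooth algebra is perfect [TV, §2].

For an object $G$, let $\langle G\rangle_{\ge n}$ be the closure of $G[n]$ under colimits and extensions. Put $D(A)_{\ge n}=\langle A\rangle_{\ge n}$. We use the following facts freely.

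- If $W\in D(R)$ is $n$-connective, then $G\otimes_RW\in\langle G\rangle_{\ge n}$.
- If $M\in\langle G\rangle_{\ge n}$ and $\mathrm{Hom}(G,N)$ is $m$-truncated, then $\mathrm{Hom}(M,N)$ is $(m-n)$-truncated.
- If $A$ is $(-a)$-connective, then objects of $D(A)_{\ge n}$ are $(n-a)$-connective.

## 1. Stacks

Stacks are étale sheaves of spaces on discrete rings, and derived stacks are defined on all rings. *Geometric* means covered by open substacks, each $n$-geometric for some $n$. If the values on discrete rings are uniformly truncated, a single $n$ suffices [TV, §2.3]. A stack is *geometric at a point* if the point has a geometric open neighbourhood.

A functor $\mathcal F$ on rings is:

- *homogeneous* if it preserves the fibre products $R_0\times_{R_{01}}R_1$ in which $\pi_0R_0\to\pi_0R_{01}$ is onto with nilpotent kernel;
- *nilcomplete* if $\mathcal F(R)=\lim_j\mathcal F(\tau_{\le j}R)$;
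- *integrable* if $\mathcal F(R)=\lim_j\mathcal F(R/\mathfrak m^j)$ for discrete complete Noetherian local $R$.

It has a *cotangent complex* $L$ if, for connective $I$, the lifts of $x\in\mathcal F(R)$ to $R\oplus I$ form the space $\mathrm{Map}_R(L_x,I)$, where $L_x$ is bounded below and compatible with base change.

We use five known results.

**(S1)** The symmetric monoidal $\infty$-category $\mathrm{Perf}(R)$ satisfies étale hyperdescent, commutes with filtered colimits, and is homogeneous and nilcomplete [SAG]. If $R$ is discrete and $I$-adically complete, then $\mathrm{Perf}(R)=\lim\mathrm{Perf}(R/I^j)$ [Bh, §4]. Functors of proper algebras and of proper modules therefore satisfy hyperdescent and are homogeneous, nilcomplete and integrable. So do their open subfunctors.

**(S2)** (Lurie's representability theorem, in the form of [Pr].) Let $\mathcal F$ be homogeneous and nilcomplete, with an almost perfect cotangent complex. Suppose that on discrete rings it is $n$-truncated, satisfies étale hyperdescent, commutes with filtered colimits and is integrable. Then $\mathcal F$ is a geometric derived stack, locally almost of finite presentation over $\mathbb Z$.

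**(S3)** A homogeneous nilcomplete derived stack over $\mathrm{Spec}\,R$ which has a cotangent complex and a geometric truncation is geometric [HAG, Thm. C.0.9].

**(S4)** Let $B$ be finitely presented over a discrete ring. The stack of proper $B$-modules is geometric and commutes with filtered colimits of rings [TV, Thm. 3.6].

**(S5)** A representable morphism of stacks, locally of finite presentation, is smooth if it has the lifting property for square-zero extensions of discrete rings [An, Ch. 1]. A representable morphism of derived stacks is smooth if its truncation is locally of finite presentation and its cotangent complex is perfect of amplitude $\le0$ [HAG, §2.2.5].

## 2. dg-categories

Throughout this section $A$ is a proper $R$-algebra of amplitude in $[-a,a]$.

### 2.1 Almost smooth algebras

The first lemma is standard.

**Lemma 2.1.** *Let $G$ be compact. Every object of $\langle G\rangle_{\ge0}$ is a filtered colimit of finite iterated extensions of the $G[i]$, $i\ge0$. A compact object of $\langle G\rangle_{\ge0}$ is thus a retract of such an extension, and this membership descends along filtered colimits of rings.*

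*Proof.* The category $\mathcal E$ of finite extensions is closed under finite colimits, so $\mathrm{Ind}(\mathcal E)$ is a full subcategory closed under colimits. Consider an extension $X\to Y\to Z$ of objects of $\mathrm{Ind}(\mathcal E)$. Writing $Z$ as a filtered colimit, we may assume $Z\in\mathcal E$. Write $X=\operatorname{colim}X_\lambda$ with $X_\lambda\in\mathcal E$. Then $Z\to X[1]$ factors through $X_\lambda[1]$ for large $\lambda$, and $Y$ is the colimit of the fibres. ∎

**Definition 2.2.** A module $M$ is *almost perfect* if for every $n$ there is a map from a perfect module to $M$ with cone in $D(A)_{\ge n}$. The algebra $A$ is *almost smooth* if it is almost perfect over $A^e$. A *contraction* of $A$ is a triangle of bimodules $P\to A\to K$ with $P$ perfect and with $K\in D(A)_{\ge1}$ as a left module.

Contractions are a bimodule form of Neeman's approximability [Ne]. Almost smoothness is Morita invariant, because the filtrations defined by two compact generators agree up to a bounded shift. Write $K^m=K^{\otimes_Am}$.

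**Lemma 2.3.** *$A$ is almost smooth if and only if it has a contraction. Given a contraction with $P\in D(A^e)_{\ge-c}$, the fibre of $A\to K^m$ is a perfect bimodule and $K^m\in D(A^e)_{\ge m-c}$ for all $m\ge0$.*

*Proof.* Restriction sends $D(A^e)_{\ge a+1}$ into $D(A)_{\ge1}$, so an almost smooth algebra has a contraction.

Conversely, take a contraction. Since $A$ is proper, $K$ is perfect on each side. The functor $K\otimes_A-$ sends $A^e$ to $K\otimes_RA$, which is perfect and lies in $D(A^e)_{\ge1}$. So the fibre $K^m\otimes_AP$ of $K^m\to K^{m+1}$ is perfect and lies in $D(A^e)_{\ge m-c}$. The complex $K^l$ is $(l-a)$-connective, so $\operatorname{colim}_lK^l=0$. Therefore $K^m=\operatorname{colim}_l\mathrm{fib}(K^m\to K^l)$ lies in $D(A^e)_{\ge m-c}$. ∎

Proper almost smooth algebras are stable under base change and opposites. They are also stable under tensor products: take external products of approximations of the two diagonals.

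**Lemma 2.4.** *Let $A$ be almost smooth and let $M$ be a proper $A$-module. Then $M$ is almost perfect. If its fibre at a point $x$ of $\mathrm{Spec}\,R$ is perfect, then $M$ is perfect near $x$.*

*Proof.* Put $N=K^m\otimes_AM$. It is proper and lies in $\langle A\otimes_RM\rangle_{\ge m-c}$, and the fibre of $M\to N$ is perfect. This proves the first claim. It also shows that $M$ is perfect as soon as $\pi_0\mathrm{Hom}(M,N)=0$.

Suppose $R$ is discrete. As $M_x$ is perfect, $\pi_0\mathrm{Hom}(M_x,N_x)=0$ for some large $m$. Choose a perfect $M'\to M$ with cone so connective that $\pi_0\mathrm{Hom}(M,N)=\pi_0\mathrm{Hom}(M',N)$ after every discrete base change. The complex $\mathrm{Hom}(M',N)$ is perfect over $R$, and its fibre at $x$ has no $\pi_0$. Hence its $\pi_0$ vanishes near $x$.

In general we may now assume that $M_0=M\otimes_R\pi_0R$ is perfect. Choose $m$ so that $H=\mathrm{Hom}(M_0,N\otimes_R\pi_0R)$ is $1$-connective. The tower $\mathrm{Hom}(M,N\otimes_R\tau_{\le j}R)$ has limit $\mathrm{Hom}(M,N)$, and its layers $H\otimes_{\pi_0R}\pi_jR[j]$ are $(j+1)$-connective. So $\mathrm{Hom}(M,N)$ is $1$-connective. ∎

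**Lemma 2.5.** *Let $R\to\bar R$ be a square-zero extension of discrete rings. If $A\otimes_R\bar R$ is almost smooth, so is $A$.*

*Proof.* Put $\Lambda=A^e$, let $I$ be the kernel, and denote reduction by a bar. The triangle $\bar M\otimes_{\bar R}I\to M\to\bar M$ shows that $\bar M\in D(\bar\Lambda)_{\ge n}$ implies $M\in D(\Lambda)_{\ge n}$.

Suppose moreover that $\bar M$ is almost perfect. By Lemma 2.1, $M=\operatorname{colim}M_\lambda$ with $M_\lambda$ perfect and in $D(\Lambda)_{\ge n}$. Choose a perfect $M'\to\bar M$ with cone in $D(\bar\Lambda)_{\ge n+1}$. Then $M'\in D(\bar\Lambda)_{\ge n}$, and the map factors through some $\bar M_\lambda$. By the octahedral axiom, the cone of $\bar M_\lambda\to\bar M$ lies in $D(\bar\Lambda)_{\ge n+1}$. So the cone of $M_\lambda\to M$ lies in $D(\Lambda)_{\ge n+1}$.

The reduction of this cone is again almost perfect, since $\bar M_\lambda\to\bar M$ lifts to every sufficiently good approximation of $\bar M$. Iterating shows that $M$ is almost perfect. Apply this to $M=A$. ∎

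### 2.2 Approximation by finitely presented algebras

In this subsection $R$ is discrete. For an algebra map $B\to A$ put
$$J_B=\mathrm{fib}(A\otimes_BA\to A),\qquad F=\mathrm{cone}(B\to A).$$
The $A$-bimodule $J_B$ corepresents derivations relative to $B$. The universal derivation $\delta:F\to J_B$, $x\mapsto x\otimes1-1\otimes x$, induces an equivalence of $(B,A)$-bimodules
$$F\otimes_BA\simeq J_B.\tag{1}$$

**Proposition 2.6.** *If $A$ is almost smooth, then for every $n$ there is a map $B\to A$ with $B$ finitely presented and $J_B\in D(A^e)_{\ge n}$.*

*Proof.* Fix a contraction $P\to A\to K$, and write $A$ as a filtered colimit of finitely presented algebras. Since $P$ is compact, there are a finitely presented $B\to A$, a perfect $B$-bimodule $P_B$ with $A\otimes_BP_B\otimes_BA=P$, and a map $P_B\to B$ inducing $P\to A$.

The module $F$ is perfect on the right, because $B$ is smooth and $A$ is proper. So $W=P_B\otimes_BF$ is a perfect bimodule, and it comes with a map $W\to F$. Let $B'$ be obtained from $B$ by freely adjoining a null-homotopy of $W[-1]\to F[-1]\to B$. On cofibrant models, $B'$ is the tensor algebra $T_B(W)$ with differential twisted by this map. It is finitely presented, and $B\to A$ factors through it.

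The fibre of $B'\otimes_BB'\to B'$ is $B'\otimes_BW\otimes_BB'$. Extending scalars to $A$ on both sides gives a triangle
$$A\otimes_BW\otimes_BA\xrightarrow{\ h\ }J_B\longrightarrow J_{B'},$$
where $h$ is the $A$-bilinear extension of $W\to F\xrightarrow{\delta}J_B$. By (1), the source of $h$ is $A\otimes_BP_B\otimes_BJ_B=P\otimes_AJ_B$. Since $\delta$ is $B$-linear, $h$ is the map induced by $P\to A$. Hence
$$J_{B'}\simeq K\otimes_AJ_B.$$

The bimodule $A\otimes_BA$ is perfect because $B$ is smooth. With Lemma 2.3 this gives $J_B\in D(A^e)_{\ge s}$ for some $s$, and then $J_{B'}\in D(A^e)_{\ge s+1}$. Repeat the construction, using $B'\otimes_BP_B\otimes_BB'\to B'$. ∎

We next recover the multiplication of $A$ from finitely many data over $B$. Let $B$ be finitely presented, and let $u:B\to V$ be a map of $B$-bimodules with cone $F$, where $V$ is proper of amplitude in $[-a,a]$. For $n\ge a$, consider the condition

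$(\dagger_n)$ $\quad F\otimes_BV\in\langle V\otimes_RV\rangle_{\ge n}$ in $D(B^e)$.

For a proper $B$-bimodule $Z$, consider the condition

$(*_n)$ $\quad\mathrm{Hom}_{B^e}(F,Z)$ has amplitude $\le-2$, and $\mathrm{Hom}_{B^e}(V\otimes_RV,Z)$ has amplitude $\le n-2$.

The bimodules $F$, $F\otimes_BV$ and $V\otimes_RV$ are perfect. So both conditions are stable under base change and descend along filtered colimits, and $(*_n)$ is open.

**Proposition 2.7.**

1. *Assume $(\dagger_n)$. If $Z=V$ satisfies $(*_n)$, then $V$ has an essentially unique structure of algebra under $B$ with unit $u$.*
2. *Assume $(\dagger_n)$. If $V$ and $Z$ are algebras under $B$ and $Z$ satisfies $(*_n)$, then the space of algebra maps $V\to Z$ under $B$ is contractible.*
3. *Let $u:B\to A$ be an algebra map with $J_B\in D(A^e)_{\ge n}$. Then $(\dagger_n)$ holds, and every proper $A$-bimodule of amplitude $\le n-2$ satisfies $(*_n)$.*

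*Proof.* Write $V^l=V^{\otimes_Bl}$. We first show that $(\dagger_n)$ and $(*_n)$ imply
$$\mathrm{Map}_{B^e}(V^l,Z)\xrightarrow{\ \sim\ }\mathrm{Map}_{B^e}(B,Z)\quad\text{for all }l\ge0.\tag{2}$$
By $(\dagger_n)$, the bimodule $F\otimes_B(V\otimes_RV)$ lies in $\langle V\otimes_RV\otimes_RV\rangle_{\ge n}\subset\langle V\otimes_RV\rangle_{\ge n-a}$. As $n\ge a$, the functor $V\otimes_B-$ preserves $\langle V\otimes_RV\rangle_{\ge0}$. Now factor $u^{\otimes l}$ as $B\to V\to V^2\to\cdots\to V^l$, inserting each new factor just before the last one. The first cone is $F$. The others are $V^j\otimes_BF\otimes_BV\in\langle V\otimes_RV\rangle_{\ge n}$. By $(*_n)$, the functor $\mathrm{Hom}_{B^e}(-,Z)$ sends all these cones to $(-2)$-truncated complexes. This gives (2).

Algebras under $B$ are the algebras in the monoidal $\infty$-category $\mathcal B=(D(B^e),\otimes_B)$ [HA, §3.4.1], or equivalently in $\mathcal B_{B/}$.

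*Part 1.* By (2), $V$ is a final object of the full monoidal subcategory of $\mathcal B_{B/}$ spanned by the $V^l$. A final object has an essentially unique algebra structure [HA, §3.2.2].

*Part 2.* Let $\mathsf T$ be the free algebra monad of $\mathcal B$. The bar resolution identifies the space of algebra maps with $\mathrm{Tot}\,\mathrm{Map}_{\mathcal B}(\mathsf T^\bullet V,Z)$. Each map $\mathsf T^iB\to\mathsf T^iV$ is a direct sum of maps $u^{\otimes l}$. By (2), the space is therefore the space of algebra maps $B\to Z$ in $\mathcal B$, which is contractible.

*Part 3.* Condition $(\dagger_n)$ follows from (1) by restricting scalars. The bimodule $Q=A\otimes_BA$ is an extension of $A$ by $J_B$, so it lies in $\langle A\rangle_{\ge0}$ both as a left and as a right module. Extension of scalars to $A^e$ sends $F$ to $Q\otimes_AJ_B\in D(A^e)_{\ge n}$, and $A\otimes_RA$ to $Q\otimes_RQ\in D(A^e)_{\ge0}$. Adjunction now gives $(*_n)$ over every residue field. ∎

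### 2.3 Polarisations

The ring $R$ is again arbitrary. Let $E_1,\dots,E_r$ be compact objects of $\mathcal C=D(A)$, and let $E=\bigoplus E_i$. Consider the twist functors, as in [ST],
$$T_i(M)=\mathrm{cone}\big(E_i\otimes_R\mathrm{Hom}(E_i,M)\to M\big).$$
Put $K_0=\mathrm{id}$, $K_j=T_j\circ\cdots\circ T_1$ and $K=K_r$. These functors preserve colimits and compact objects, and commute with base change.

**Definition 2.8.** The family $(E_i)$ is a *polarisation of order $m\ge1$* if $E$ generates $\mathcal C$ and the following perfect $R$-complexes are $1$-connective:

- **(P1)** $\mathrm{Hom}(E_j,K_{j-1}K^sE)$, for $1\le j\le r$ and $1\le s\le m$;
- **(P2)** $\mathrm{Hom}(KE,K^{m+1}E)$.

**Proposition 2.9.**

1. *If $\mathcal C$ has a polarisation, then $A$ is almost smooth.*
2. *If $(E_i)$ is a polarisation of the fibre at a point $x$, then it is a polarisation near $x$.*

*Proof.* *Part 1.* By Morita invariance we may take $E=A$ and $E_i=Ae_i$ for idempotents $e_i$. Each $K_j$ is then given by a bimodule which is perfect on both sides. The fibre $P$ of $A\to K$ is an iterated extension of the perfect bimodules $Ae_j\otimes_Re_jK_{j-1}$.

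The fibre of $KE\to K^{m+1}E$ is an iterated extension of the objects $E_j\otimes_R\mathrm{Hom}(E_j,K_{j-1}K^sE)$. By (P1) it lies in $\langle E\rangle_{\ge1}$. By (P2) the map is null, so $KE$ is a retract of its fibre. Thus $P\to A\to K$ is a contraction, and Lemma 2.3 applies.

*Part 2.* Conditions (P1) and (P2) are open, so only generation is in question. Let $G$ be a compact generator of $\mathcal C$. On the fibre at $x$ we have $G\in\langle E\rangle_{\ge-c}$ for some $c$, hence $K^sG\in\langle E\rangle_{\ge s-c}$ by part 1. For large $s$, the perfect complex $\mathrm{Hom}(G,K^sG)$ is therefore $1$-connective at $x$, and so near $x$. There $G$ is a retract of the fibre of $G\to K^sG$, which lies in the thick subcategory generated by $E$. ∎

We record a bound in the situation of part 1, with $E=A$. By induction $K_j\in D(A^{op})_{\ge-ja}$ as a right module, so $P\in D(A^e)_{\ge-ra}$. Lemma 2.3 gives
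$$A\in D(A^e)_{\ge-ra}.\tag{3}$$

**Proposition 2.10.** *Let $(X,\mathcal A)$ be a projective pair with $X\subset\mathbb P^d$, and let $r=3d+1$. There are integers $n_1,\dots,n_r$ such that the modules $E_j=\mathcal A(-n_j)$ form a polarisation of $D(X,\mathcal A)$. They satisfy $\mathrm{Ext}^i(E_j,E_j)=H^i(X,\mathcal A)$.*

*Proof.* Pushing $\mathcal A$ forward, we may assume $X=\mathbb P^d$. Then $G=\bigoplus_{i=0}^d\mathcal A(-i)$ is a compact generator with proper endomorphism algebra, and compact objects have bounded coherent cohomology. Let $\mathcal D_{\ge s}$ consist of the modules whose homotopy sheaves vanish below degree $s$. The functor $\mathrm{Hom}(\mathcal A(-n),-)=R\Gamma(-\otimes\mathcal O(n))$ sends $\mathcal D_{\ge s}$ to $(s-d)$-connective complexes.

We claim that
$$\mathcal D_{\ge0}\subset\langle G\rangle_{\ge-d}.\tag{4}$$
By Beilinson's resolution of the diagonal, a quasi-coherent complex $N$ is an iterated extension of the $\mathcal O(-i)\otimes R\Gamma(N\otimes\Omega^i(i))[i]$ for $0\le i\le d$. So $\mathcal A\otimes N\in\langle G\rangle_{\ge-d}$ when $N$ is connective. The bar resolution writes every object of $\mathcal D_{\ge0}$ as a colimit of such modules, which proves (4).

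Let $M\in\mathcal D_{\ge s}$ be compact. By Serre's theorems, for $n\gg0$ the complex $R\Gamma(M(n))$ is $s$-connective and the map $\mathcal A(-n)\otimes R\Gamma(M(n))\to M$ is onto on $\pi_s$. Its cone then lies in $\mathcal D_{\ge s+1}$. We can thus choose $n_1,n_2,\dots$ in turn so that $K_jG\in\mathcal D_{\ge j}$. By (4),
$$K_j(\mathcal D_{\ge s})\subset\mathcal D_{\ge s+j-d}.$$

In particular $K$ raises connectivity by at least $2d+1$. For $s\ge1$ we get $K_{j-1}K^sE\in\mathcal D_{\ge d+1}$, which gives (P1) for every $m$. For compact $M$, the complex $\mathrm{Hom}(M,K^mM)$ is $1$-connective when $m\gg0$. Taking $M=KE$ gives (P2). Taking $M=G$ shows that $G$ is a retract of the fibre of $G\to K^mG$, so $E$ generates. ∎

## 3. Moduli of dg-categories

### 3.1 The stacks

Let $\mathbb R\mathcal Dg(R)$ be the space of presentable stable $R$-linear $\infty$-categories which are étale locally of the form $D(A)$, with $A$ proper and almost smooth. This is a derived stack, by descent for linear categories [SAG, App. D]. Lemma 2.4, applied to the diagonal bimodule, shows that the smooth categories form an open substack.

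Let $\mathbb R\mathcal Pol_r(R)$ be the space of proper algebras $A$ with an algebra map $R^r\to A$ such that $(Ae_1,\dots,Ae_r)$ is locally a polarisation. It is open in the functor of all proper algebras under $R^r$. By Morita theory [HA, §4.8.5] it also classifies categories equipped with a polarisation. Proposition 2.9 gives a forgetful morphism
$$q:\mathbb R\mathcal Pol_r\longrightarrow\mathbb R\mathcal Dg.$$

Finally, let $\mathbb R\mathcal Mod_A$ be the derived stack of proper modules over an algebra $A$. We drop the prefix $\mathbb R$ for the restrictions to discrete rings.

### 3.2 Modules and diagonal

The next statement is due to [TV] when $A$ is smooth.

**Proposition 3.1.** *Let $A$ be proper and almost smooth. Then $\mathbb R\mathcal Mod_A$ is geometric over $\mathrm{Spec}\,R$, and $\mathcal Mod_A$ commutes with filtered colimits. The perfect modules form an open substack, with relative cotangent complex $\mathrm{End}_A(M)^\vee[-1]$.*

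*Proof.* It suffices to treat modules of amplitude in $[-b,b]$. For the truncation we may assume that $R$ is discrete. Choose $B\to A$ as in Proposition 2.6, with $n\ge\max(a,2b+2)$.

The fibre of $\mathcal Mod_A\to\mathcal Mod_B$ over a module $M$ defined over $R'$ is the space of algebra maps $A\otimes_RR'\to Z=\mathrm{End}_{R'}(M)$ under $B\otimes_RR'$. By Proposition 2.7, this space is contractible if $Z$ satisfies $(*_n)$, and empty otherwise. So in this range of amplitudes the morphism is an open immersion, and (S4) applies.

Over any $R'$, the lifts of $M$ to $R'\oplus I$ form the space
$$\mathrm{Map}_{A\otimes R'}(M,M\otimes I[1])=\mathrm{Map}_{R'}(M^\vee\otimes_{A\otimes R'}M[-1],I).$$
The corepresenting complex is bounded below because $M$ is almost perfect. Now (S1) and (S3) give geometricity. The last assertion follows from Lemma 2.4 and this formula. ∎

**Corollary 3.2.** *The diagonal of $\mathbb R\mathcal Dg$ and the morphism $q$ are representable, with truncations locally of finite presentation. The cotangent complex of $q$ is $\bigoplus_i\mathrm{End}(E_i)^\vee[-1]$.*

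*Proof.* The statement is étale local on the base. Equivalences $D(A)\to D(A')$ are invertible bimodules. A proper bimodule $M$ is invertible exactly when it is perfect on both sides and the maps $A^{op}\to\mathrm{End}_{A'}(M)$ and $A'\to\mathrm{End}_{A^{op}}(M)$ are equivalences. These conditions define an open substack of $\mathbb R\mathcal Mod_{A'\otimes A^{op}}$.

By Propositions 2.9(2) and 3.1, the fibre of $q$ over $D(A)$ is open in $(\mathbb R\mathcal Mod_A)^r$. ∎

### 3.3 Finite presentation

For smooth algebras the following is Toën's theorem [T1].

**Proposition 3.3.** *The $\infty$-category of proper almost smooth $R$-algebras commutes with filtered colimits $R=\operatorname{colim}R_i$ of discrete rings.*

*Proof.* The space of algebra maps $A\to A'$ is the fibre of $\mathcal Mod_{A\otimes A'^{op}}\to\mathcal Mod_{A'^{op}}$ over $A'$. It commutes with filtered colimits by Proposition 3.1.

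It remains to descend an algebra $A$ over $R$. Choose $B\to A$ as in Proposition 2.6, with $n\ge a+2$. We enlarge $i$ whenever necessary. The algebra $B$ descends to a finitely presented $B_i$, and the complex $A$ descends to a perfect complex $V_i$.

The left action descends to a map $B_i\to\mathrm{End}_{R_i}(V_i)$, because $B_i$ is compact. Then $V_i$ is perfect over $B_i$, so $\mathrm{End}_{B_i}(V_i)$ commutes with base change, and the right action descends too. The unit descends to a bimodule map $u_i:B_i\to V_i$, because $B_i$ is smooth.

By Proposition 2.7(3), conditions $(\dagger_n)$ and $(*_n)$ hold for $V=Z=A$. They descend to $V_i$. By Proposition 2.7(1), $V_i$ is then an algebra $A_i$, and uniqueness gives $A_i\otimes_{R_i}R\simeq A$. Finally, a contraction of $A$ descends by Lemma 2.1, so $A_i$ is almost smooth for large $i$. ∎

## 4. Geometricity

### 4.1 Polarised moduli

**Theorem 4.1.** *The derived stack $\mathbb R\mathcal Pol_r$ is geometric and locally almost of finite presentation over $\mathbb Z$. Its tangent complex is*
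$$\mathrm{fib}\Big(HH(A)\to\bigoplus_i\mathrm{End}(E_i)\Big)[2].$$

*Proof.* We check the hypotheses of (S2) on the open part where the polarisation has order $m$ and $A$ has amplitude in $[-a,a]$. This part is open in the functor of all proper algebras under $R^r$. Hence descent, homogeneity, nilcompleteness and integrability follow from (S1).

All its algebras are almost smooth, by Proposition 2.9, and so is $R^r$. Conditions (P1) and (P2) descend along filtered colimits. So Proposition 3.3 gives commutation with filtered colimits.

Over a discrete ring, $HH(A)$ is $(r+1)a$-truncated by (3). The double loop space of $\mathcal Dg(R)$ at $D(A)$ is the space of automorphisms of the diagonal bimodule, and each $\mathrm{End}(E_i)$ is $a$-truncated. So our functor is $((r+1)a+2)$-truncated.

Let $J=\mathrm{fib}(\bigoplus_iAe_i\otimes_Re_iA\to A)$. By homogeneity, lifts of $A$ to $R\oplus I$ are automorphisms of the trivial lift to $R\oplus I[1]$ which reduce to the identity. These are derivations relative to $R^r$, and they form the space
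$$\mathrm{Map}_{A^e}(J,A\otimes_RI[1])=\mathrm{Map}_R(A^\vee\otimes_{A^e}J[-1],I).$$
The bimodule $J$ is almost perfect, so $A^\vee\otimes_{A^e}J[-1]$ is an almost perfect cotangent complex. Its dual is the stated tangent complex. ∎

### 4.2 Moduli up to Morita equivalence

**Theorem 4.2.** *Let $\mathcal C=D(A)$ be a category over a field $k$, with a polarisation $(E_i)$.*

1. *If $\mathrm{Ext}^2(E_i,E_i)=0$ for all $i$, then $\mathcal C$ has a geometric open neighbourhood in $\mathcal Dg$, locally of finite presentation over $\mathbb Z$. The tangent complex is $\tau^{\le0}(HH(A)[2])$.*
2. *If $\mathrm{Ext}^{\ge2}(E_i,E_i)=0$ for all $i$, then $\mathbb R\mathcal Dg$ is geometric at $\mathcal C$, with tangent complex $HH(A)[2]$.*

*Proof.* **Chart.** Let $\mathcal Pol_r^\circ\subset\mathcal Pol_r$ be the open substack where every $\mathrm{Ext}^2(E_i,E_i)$ vanishes on fibres. Locally on it, $\mathrm{End}(E_i)$ is a complex of free modules with no term in cohomological degree $2$. By Corollary 3.2, the obstruction to lifting along $q$, for a discrete square-zero extension with ideal $I$, lies in
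$$\bigoplus_iH^2(\mathrm{End}(E_i)\otimes I)=0.$$
So $\mathcal Pol_r^\circ\to\mathcal Dg$ is smooth by (S5). In case 2, the cotangent complex of $q$ has amplitude $\le0$ near our point, so $q$ is smooth there as a morphism of derived stacks.

**Presentation.** By Theorem 4.1, there is an affine scheme $S$ of finite type over $\mathbb Z$ and a smooth map $S\to\mathcal Pol_r^\circ$ whose image contains our point. The composite $S\to\mathcal Dg$ is smooth, so its image is an open substack. This image is the quotient of the smooth groupoid $S\times_{\mathcal Dg}S\rightrightarrows S$. The groupoid is geometric by Corollary 3.2 and uniformly truncated by (3). Hence the image is geometric. In case 2, use a derived affine chart instead.

**Tangent.** Let $I$ be a $k$-vector space, or a connective complex in case 2. Put $k'=k\oplus I[1]$, so that $k\oplus I=k\times_{k'}k$. This gives a map $\theta$ from the deformations of $\mathcal C$ over $k\oplus I$ to the automorphisms of $\mathcal C\otimes k'$ which reduce to the identity. The target is the space of lifts of the diagonal bimodule to $k'$, namely
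$$\mathrm{Map}_{A^e}(A,A\otimes I[2]).$$

The map $\theta$ is fully faithful, because the stacks of equivalences are homogeneous (Corollary 3.2 and (S1)). Let $\varphi$ be a point of the target. Then $\varphi(E_i\otimes k')$ is a lift of $E_i$ to $k'$. Such lifts are classified by $\pi_0\mathrm{Map}(E_i,E_i\otimes I[2])=0$. So $\varphi$ underlies an automorphism of the polarised category. Since $\mathbb R\mathcal Pol_r$ is homogeneous, $\varphi$ lies in the image of $\theta$. Thus $\theta$ is an equivalence. ∎

Together with Proposition 2.10, these two theorems prove Theorems A and C.

**Corollary 4.3.** *Let $k$ be algebraically closed, and suppose $\mathcal Dg$ is geometric at $\mathcal C\in\mathcal Dg(k)$. There is an affine scheme $S\to\mathcal Dg$ such that every formal deformation of $\mathcal C$ over a complete Noetherian local ring $R$ with residue field $k$ comes from a map $\mathrm{Spec}\,R\to S$. In the situation of Theorem 4.2, $S$ can be taken of finite type over $\mathbb Z$.*

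*Proof.* Take a smooth affine chart $S$ through $\mathcal C$, and lift the point to $S(k)$. By smoothness, the deformation lifts compatibly to all the $S(R/\mathfrak m^j)$, and hence to $S(R)$. ∎

### 4.3 Necessity of the condition

**Theorem 4.4.** *Let $X$ be a reduced projective scheme over a field $k$ of characteristic zero, and let $f:Y\to X$ be a resolution. If $\mathcal Dg$ is geometric at $D(X)$, then $f^*:H^2(X,\mathcal O_X)\to H^2(Y,\mathcal O_Y)$ is zero.*

*Proof.* We may assume $k$ algebraically closed. Let $\beta$ be a Čech $2$-cocycle of $\mathcal O_X$ on a finite affine cover $(U_i)$. Put $\alpha=\exp(t\beta)$ and $R_n=k[t]/t^{n+1}$.

**The formal family.** Let $\mathcal C_n$ be the category of $\alpha$-twisted quasi-coherent complexes on $X\otimes R_n$. By [T2] it has a compact generator, and its compact objects are the twisted perfect complexes. The endomorphism algebra of the generator is proper over $R_n$, and it is almost smooth by Lemma 2.5. So the $\mathcal C_n$ form a formal deformation of $D(X)$ in $\mathcal Dg$.

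Étale covers of $k[[t]]$ split. Corollary 4.3 therefore gives a proper almost smooth $k[[t]]$-algebra $A$ with compatible equivalences $D(A\otimes R_n)\simeq\mathcal C_n$. By (S1), the images of the free module define perfect complexes $G_i$ over $\mathcal O(U_i)[[t]]$. Their gluing isomorphisms satisfy the $\alpha$-twisted cocycle condition.

**The generator has full support.** Let $x\in U_i$ be a smooth closed point, and let $G_x$ be the base change of $G_i$ along the evaluation $\mathcal O(U_i)[[t]]\to k[[t]]$. We claim that $G_x[1/t]\ne0$.

The gerbe is trivialised on $U_i$, so the skyscrapers $k(x)\otimes R_n$ define compatible compact objects of the $\mathcal C_n$. By (S1) they come from a proper $A$-module $M$, whose underlying complex is $G_x^\vee$. By Lemma 2.4, $M$ is perfect. If $M[1/t]=0$, compactness gives $t^n\,\mathrm{id}_M=0$ for some $n$. But $t^n$ does not kill $k(x)\otimes R_n$. This proves the claim.

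**Determinants.** We finish with the classical argument that a twisted sheaf of positive rank has a torsion twisting class. Work on one connected component of $Y$. Pull the $G_i$ back to perfect complexes $H_l$ over the regular domains $\mathcal O(V_l)[[t]]$, where $(V_l)$ is an affine cover refining $(f^{-1}U_i)$.

Suppose all the cohomology modules of some $H_l$ are torsion. Then they are killed by an element $t^mg$, where $g$ has a nonzero constant term $g_0\in\mathcal O(V_l)$. Choose a closed point $y\in V_l$ with $g_0(y)\neq0$ and with $X$ smooth at $f(y)$. Then $G_{f(y)}[1/t]=0$, contradicting the claim.

So in some degree the cohomology modules $\mathcal H_l$ have rank $\rho>0$. The restriction maps between our rings are flat, so the $\mathcal H_l$ inherit the twisted gluing and $\rho$ does not depend on $l$. By regularity the modules $(\Lambda^\rho\mathcal H_l)^{\vee\vee}$, formed without deriving, are invertible. They define a line bundle twisted by $f^*\alpha^\rho$. Reducing modulo $t^2$, the class of $1+\rho t f^*\beta$ vanishes in
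$$H^2\big(Y,(\mathcal O_Y[t]/t^2)^\times\big)=H^2(Y,\mathcal O_Y^\times)\oplus H^2(Y,\mathcal O_Y).$$
Hence $\rho\,f^*[\beta]=0$, and so $f^*[\beta]=0$. ∎

*Proof of Theorem B.* The implication "$\Leftarrow$" is Theorem A. If $X$ has rational singularities, then $f^*$ is an isomorphism and Theorem 4.4 gives "$\Rightarrow$".

Now let $X$ be a complete intersection. By Propositions 2.9 and 2.10, the derived category of a flat projective family is locally polarised, so the family defines a morphism to $\mathcal Dg$. Apply this to the universal complete intersection over $\mathbb Z$ with the same degrees as $X$. Its base is irreducible, its generic fibre is smooth of characteristic zero, and $h^2(\mathcal O)$ is constant. If $\mathcal Dg$ is geometric at $D(X)$, then it is geometric at the generic fibre, so $h^2(\mathcal O)=0$. The last assertion of the theorem is the following example. ∎

**Example 4.5.** Let $k$ be algebraically closed of characteristic $p$. By [Se] there is a smooth complete intersection threefold $Y$ with a free action of $\mathbb Z/p$. Let $\pi:Y\to X$ be the quotient. Since $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$, the Hochschild–Serre spectral sequence gives $H^2(X,\mathcal O_X)=H^2(\mathbb Z/p,k)\neq0$.

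The algebra $\mathcal A=\mathcal End(\pi_*\mathcal O_Y)$ is Morita equivalent to $\mathcal O_X$, and as a sheaf it is $(\pi_*\mathcal O_Y)^{\oplus p}$. So $H^2(X,\mathcal A)=0$, and $\mathcal Dg$ is geometric at $D(X,\mathcal A)\simeq D(X)$.

### 4.4 Comparisons

Let $\mathcal U\subset\mathcal Dg$ be the union of the images of the $\mathcal Pol_r^\circ$. By Theorem 4.2 it is a geometric open substack. Let $\underline{\mathcal Ass}$ be the stack of finite projective algebras, as in [An].

**Theorem 4.6.** *The stack $\underline{\mathcal Ab}$ is geometric, and passage to the derived category defines an étale morphism $\underline{\mathcal Ab}\to\mathcal U$.*

*Proof.* By Proposition 2.10 with $d=0$, the stack $\underline{\mathcal Ass}$ is the open part of $\mathcal Pol_1^\circ$ where the algebra has amplitude $[0,0]$. So it is geometric and smooth over $\mathcal U$.

The stack $\underline{\mathcal Ab}$ is the quotient of $\underline{\mathcal Ass}$ by the groupoid of ordinary invertible bimodules [An, §3.3]. This is the open subgroupoid of $\underline{\mathcal Ass}\times_{\mathcal U}\underline{\mathcal Ass}$ where a bimodule and its inverse have amplitude $[0,0]$. It is therefore a smooth geometric groupoid, and $\underline{\mathcal Ab}$ is geometric. The two groupoids agree near the identity section, so the morphism between their quotients is smooth with zero cotangent complex. ∎

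### 4.5 Final diagram

$$\begin{array}{ccccc}
\underline{\mathcal Ass}&\xrightarrow{\ \text{open}\ }&\coprod_r\mathcal Pol_r^\circ&\xrightarrow{\ \text{open}\ }&\coprod_r\mathcal Pol_r\\[2pt]
\big\downarrow{\scriptstyle\text{smooth}}&&\big\downarrow{\scriptstyle\text{smooth}}&&\big\downarrow{\scriptstyle\text{representable}}\\[2pt]
\underline{\mathcal Ab}&\xrightarrow{\ \text{étale}\ }&\mathcal U&\xrightarrow{\ \text{open}\ }&\mathcal Dg
\end{array}$$

Every stack in this diagram is geometric except $\mathcal Dg$. In characteristic zero, the derived category of a smooth projective variety $X$ lies in $\mathcal U$ exactly when $H^2(X,\mathcal O_X)=0$.

## References

- [An] M. Anel, *Champs de modules des catégories linéaires et abéliennes*, thesis, Toulouse, 2006, arXiv:math/0607385.
- [AOU] T. Abdelgadir, S. Okawa, K. Ueda, *Compact moduli of noncommutative projective planes*, arXiv:1411.7770.
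- [AT] M. Anel, B. Toën, *Dénombrabilité des classes d'équivalences dérivées de variétés algébriques*, J. Algebraic Geom. 18 (2009).
- [Bh] B. Bhatt, *Algebraization and Tannaka duality*, Camb. J. Math. 4 (2016).
- [BKP] A. Blanc, L. Katzarkov, P. Pandit, *Generators in formal deformations of categories*, Compos. Math. 154 (2018).
- [BN] K. Behrend, B. Noohi, *Moduli of non-commutative polarized schemes*, arXiv:1507.07054.
- [DL] O. De Deken, W. Lowen, *Abelian and derived deformations in the presence of $\mathbb Z$-generating geometric helices*, arXiv:1001.4265.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HAG] B. Toën, G. Vezzosi, *Homotopical algebraic geometry II*, Mem. Amer. Math. Soc. 193 (2008).
- [Ne] A. Neeman, *Triangulated categories with a single compact generator and a Brown representability theorem*, arXiv:1804.02240.
- [Po] A. Polishchuk, *Moduli of curves as moduli of $A_\infty$-structures*, Duke Math. J. 166 (2017).
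- [Pr] J. P. Pridham, *Representability of derived stacks*, J. K-Theory 10 (2012).
- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
- [Se] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique $p$*, Symposium internacional de topología algebraica, Mexico, 1958.
- [ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).
- [T1] B. Toën, *Anneaux de définition des dg-algèbres propres et lisses*, Bull. Lond. Math. Soc. 40 (2008).
- [T2] B. Toën, *Derived Azumaya algebras and generators for twisted derived categories*, Invent. Math. 189 (2012).
- [TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007).
- [VdB] M. Van den Bergh, *Notes on formal deformations of abelian categories*, arXiv:1002.0259.
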